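\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\renewcommand{\t}{\tau}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\renewcommand{\H}{\mathbb H}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\begin{document}

\title[Galois orbits of zeros in a Hecke system]{Galois Orbits of Zeros in the Hecke System of a Modular Curve of Arbitrary Genus}
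\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ono asked whether the Faber polynomials of the $j$-function are irreducible. We study the corresponding question for the Hecke system of any Atkin--Lehner quotient of $X_0(N)$. Let $f$ be a modular function with integer coefficients whose only pole is at $i\infty$. We prove that, for all large primes $p$, the zeros of $f|T(p)$ that are not zeros of $f$ form at most as many Galois orbits as the Frobenius at $p$ has on the zeros of $f$. This gives irreducibility theorems on curves of arbitrarily large genus. It also answers Ono's question for every index $kp$ such that $p$ is large in terms of $k$ and the $k$-th Faber polynomial is irreducible modulo $p$. Finally, we show that for a set of primes of density one, the Galois group of the $p$-th Faber polynomial is alternating or symmetric.
\end{abstract}
\maketitle

\section{Introduction}

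The replication formulas of Conway and Norton \cite{CN} identify the Faber polynomials of a Hauptmodul with its images under Hecke operators. The basic case is
$$J(\t)=j(\t)-744=q^{-1}+196884q+\cdots\qquad (\t\in\H,\ q=e^{2\pi i\t}).$$
For each $m\geq1$ there is a unique monic polynomial $F_m\in\Z[x]$ with $F_m(J)=q^{-m}+O(q)$, and $J_m:=F_m(J)$ equals $J|T(m)$. Asai, Kaneko and Ninomiya \cite{AKN} proved that the roots of $F_m(j-744)$ are simple and lie in the interval $0<j<1728$. Much less is known about these roots as algebraic numbers. Ono \cite[Problem 4.30]{Ono} asked whether every $F_m$ is irreducible over $\Q$, and Guerzhoy \cite{Gue} exhibited infinite families of indices for which it is.

Jeon, Kang and Kim \cite{JKK} showed that the Hecke system persists in higher genus. Let $\G=N+S$ be the group generated by $\G_0(N)$ and the Atkin--Lehner involutions attached to a set $S$ of exact divisors of $N$. They proved that Niebur's harmonic Maass functions $J_{\G,m}$ satisfy $J_{\G,m}=J_{\G,1}|T(m)$ \cite[Corollary 1.4]{JKK}. They also proved that for a prime $p\nmid N$ the operator
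\begin{equation}\label{Tp}
f|T(p)(\t)=f(p\t)+\sum_{b=0}^{p-1}f\left(\frac{\t+b}{p}\right)
\end{equation}
preserves the ring $M_0^{!,\infty}(\G)$ of modular functions whose only pole is at $i\infty$ \cite[Theorem 1.7]{JKK}. In positive genus $f|T(p)$ is in general not a polynomial in $f$. Its zeros are still algebraic points of the modular curve, and irreducibility becomes the statement that they are Galois conjugate. This paper studies that statement in every genus.

We give $X=X(\G)$ the model over $\Q$ whose functions are those with rational $q$-expansions, and we put
$$R=M_0^{!,\infty}(\G)\cap\Z((q)).$$
For a nonconstant $f\in R$, let $Z(f)\subset X(\overline\Q)$ be its set of zeros. If $p$ is unramified in the field generated by these points, let $r_f(p)$ be the number of cycles of a Frobenius element at $p$ on $Z(f)$. Our main theorem is the following.

\begin{thm}\label{main}
Let $\G=N+S$ and let $f\in R$ be nonconstant. There is a constant $C$ such that the following holds for all sufficiently large primes $p$. The zeros of $f|T(p)$ outside $Z(f)$ are simple, they form at most $r_f(p)$ orbits under $\Gal(\overline\Q/\Q)$, and each of these orbits has at least $p-C\sqrt p$ points.
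\end{thm}

Thus the number of orbits stays bounded while the number of zeros grows linearly in $p$. In particular, we obtain a single orbit whenever $r_f(p)=1$.

\begin{cor}\label{single}
Suppose that $f\in R$ vanishes at only one point of $X$. Then for all sufficiently large primes $p$, the zeros of $f|T(p)$ other than that point form one Galois orbit.
\end{cor}

\begin{exam}
(1) Suppose $X$ has genus $0$ and $f=J_{\G,1}\in R$ is its Hauptmodul. Then for large $p$ the $p$-th Faber polynomial of $f$ is an irreducible polynomial times a power of $x$. The power of $x$ cannot be omitted, since the Hauptmodul $q^{-1}+20q-62q^3+\cdots$ of $\G_0(4)$ is odd in $q$.

(2) For any prime $\ell$, the function $f=\Delta(\t)/\Delta(\ell\t)$ on $X_0(\ell)$ vanishes only at the cusp $0$. Hence for large $p$ all noncuspidal zeros of $f|T(p)$ are conjugate, whatever the genus of $X_0(\ell)$.
\end{exam}

The freedom to choose $f$ is useful in level one as well. Since $J_{kp}=J_k|T(p)$ for $p\nmid k$, Theorem \ref{main} reaches composite indices in Ono's problem.

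\begin{thm}\label{comp}
Fix $k\geq1$. For all sufficiently large primes $p$, the number of irreducible factors of $F_{kp}$ over $\Q$ is at most the number of irreducible factors of $F_k$ modulo $p$.
\end{thm}

\begin{cor}\label{compcor}
The polynomial $F_m$ is irreducible over $\Q$ in each of the following cases:
\begin{enumerate}
\item $m=p$ is a sufficiently large prime;
\item $m=2p$, where $p$ is a sufficiently large prime with $\left(\frac{10938}{p}\right)=-1$;
\item $m=\ell p$, where $\ell$ is any sufficiently large prime and $p$ lies in a set of primes of positive density depending on $\ell$.
\end{enumerate}
\end{cor}

An irreducible polynomial of prime degree may still be solvable. For the replicable series $q^{-1}+q$, all Faber polynomials even have abelian Galois groups. A separate argument at the prime $2$ shows that $J$ behaves in the opposite way.

\begin{thm}\label{gal}
For a set of primes $p$ of density one, the Galois group of $F_p$ is $A_p$ or $S_p$. This set contains every sufficiently large prime $p\equiv\pm3\pmod 8$ that is not of the form $(Q^d-1)/(Q-1)$ with $Q$ a prime power and $d\geq2$.
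\end{thm}

\begin{rmk}
(1) Ono's problem for general $m$ remains open. We do not prove that $F_{kp}$ is irreducible when $F_k$ factors modulo $p$, and we do not decide between $A_p$ and $S_p$. The lower bounds on $p$ are not made explicit.

(2) The congruence $f|T(p)\equiv f^p\pmod p$ suggests Eisenstein's criterion. That criterion needs a condition of Wieferich type, such as $p^2\nmid F_p(0)$, which we do not know how to verify for varying $p$. We avoid it in two steps. We first show that its failure can affect only $O(\sqrt p)$ zeros. We then show that no Galois orbit outside $Z(f)$ is that small.

(3) Several tools come from earlier work. Modular forms built from determinants of derivatives go back to Rankin \cite{Ran}. Their use to bound multiplicities is modeled on the Wronskian arguments of Steinmetz \cite{Ste} and of St\"ohr and Voloch \cite{SV}. Locating zeros by a dominant term is the method of \cite{RS} and \cite{AKN}. Lemma \ref{roots2} is close in spirit to Voloch's theorem on the Tate period in positive characteristic \cite{Vol}.
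\end{rmk}

The paper is arranged as follows. Section 2 bounds the multiplicities of the zeros modulo $p$ of the derivative of $f|T(p)$, divided by $p$. Section 3 locates the zeros of $f|T(p)$, both $p$-adically and on the complex curve. Theorem \ref{main} is proved in Section 4, and Theorem \ref{comp} and Corollary \ref{compcor} in Section 5. Section 6 is devoted to Theorem \ref{gal}.

\section{Hankel determinants and zeros modulo $p$}

In Sections 2--4 we fix $\G$ and
$$f=\sum_{m\geq -n}c(m)q^m\in R,\qquad n\geq1,\quad a:=c(-n)\neq0 .$$
Constants depend only on $\G$ and $f$ unless we say otherwise. We write $f_p=f|T(p)$ and always take $p$ large. In particular $p>n$ and $p\nmid 6aN$. By \eqref{Tp},
\begin{equation}\label{frob}
f_p=f(q^p)+p\sum_{m\geq0}c(pm)q^m=f^p+pu_p\qquad\text{for some } u_p\in R.
\end{equation}
Let $\theta=q\,d/dq$. The weakly holomorphic form
\begin{equation}\label{defh}
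h:=\frac1p\,\theta f_p=(\theta f)(q^p)+\sum_{m\geq1}m\,c(pm)q^m
\end{equation}
has weight $2$ on $\G$ and integer coefficients. Its poles are at the cusps $\G$-equivalent to $i\infty$.

To avoid elliptic points we work on $Y=X(3N)$. Forms of weight $k$ modulo $p$ are sections of $\omega^k$ on $Y_{\overline\F_p}$, and we allow poles at the cusps. A bar denotes reduction modulo $p$. We use the following facts from \cite{Katz}. A form with $p$-integral expansion at $i\infty$ has a reduction, and a form of given weight modulo $p$ is determined by that expansion. The Hasse invariant $A$ has weight $p-1$ and expansion $1$, and it vanishes at the supersingular points. The Serre derivative $\partial=\theta-\frac{k}{12}E_2$ is a first order differential operator $\omega^k\to\omega^{k+2}$ defined over $\Z[1/6]$, so it lowers orders of vanishing by at most one.

For a function or Laurent series $g$, put
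$$g_m=\frac{\theta^mg}{(m+1)!},\qquad H_r(g)=\det\left(g_{i+j}\right)_{0\leq i,j<r}.$$

\begin{lem}\label{hankel}
For $\g\in\mathrm{SL}_2(\R)$ we have $H_r(h|_2\g)=H_r(h)|_{2r^2}\g$. If $p>2r$, then $H_r(h)$ is a homogeneous polynomial of degree $r$ in $h,\partial h,\dots,\partial^{2r-2}h$ with coefficients in $\Z_{(p)}[E_4,E_6]$.
\end{lem}

\begin{proof}
Let $(c,d)$ be the lower row of $\g$ and put $z=-c/(2\pi i(c\t+d))$. The transformation law for derivatives \cite[\S5]{Zag}, which follows by induction on $m$, reads
$$(h|_2\g)_m=\sum_{j=0}^m\binom mj z^{m-j}\,h_j|_{2+2j}\g .$$
Hankel determinants are unchanged by such a binomial transform, so the first assertion follows.

By Ramanujan's differential equations, $\theta^mh$ is a polynomial in $E_2$ whose coefficients are linear forms in $h,\dots,\partial^mh$ over $\Z[1/6][E_4,E_6]$. Thus $H_r(h)$ is a polynomial in $E_2$ with modular coefficients. Such an expression is unique. Since $H_r(h)$ is itself modular, it equals the coefficient of $E_2^0$.
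\end{proof}

The next lemma rests on the identity $\theta^p=\theta$ in characteristic $p$.

\begin{lem}\label{nonzero}
Let $p>2r$ and $g\in\F_p((q))$. If $\theta g\neq0$, then $H_r(g)\neq0$.
\end{lem}

\begin{proof}
Suppose $H_r(g)=0$. Since $H_1(g)=g\neq0$, there is an $s$ with $1\leq s<r$, $H_s(g)\neq0$ and $H_{s+1}(g)=0$. On polynomials in $z$ of degree at most $2s$ over $\F_p((q))$, define a linear functional by $L(z^m)=g_m$. Our choice of $s$ gives a monic polynomial $P=\sum_{j=0}^sb_jz^{s-j}$ with
\begin{equation}\label{orth}
L(z^iP)=0\qquad(0\leq i\leq s).
\end{equation}
Let $Q^\theta$ denote the result of applying $\theta$ to the coefficients of $Q$. From $\theta g_m=(m+2)g_{m+1}$ we obtain
$$\theta L(Q)=L(Q^\theta+z^2Q'+2zQ)\qquad(\deg Q<2s).$$
Taking $Q=z^iP$ and using \eqref{orth}, we find that
$$L\left(z^i(P^\theta+z^2P'-szP)\right)=0\qquad(0\leq i<s).$$
The polynomial $P^\theta+z^2P'-szP$ has degree at most $s$. As $H_s(g)\neq0$, it equals $\lambda P$ for some $\lambda\in\F_p((q))$. With $\nabla=\theta-\lambda$ and $b_{s+1}=0$, this says that
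\begin{equation}\label{chain}
\nabla b_j=(j+1)b_{j+1}\qquad(0\leq j\leq s).
\end{equation}
If $b$ is the last nonzero $b_j$, then $\nabla b=0$. Hence $\nabla=b\,\theta\,b^{-1}$, and so $\nabla^p=\nabla$. Since $b_0=1$, \eqref{chain} gives $\nabla^{s+1}1=0$, and therefore $b_1=\nabla1=\nabla^p1=0$. By \eqref{chain} again, $P=z^s$. Now \eqref{orth} gives $\theta^sg=0$, and thus $\theta g=\theta^pg=0$, a contradiction.
\end{proof}

\begin{prop}\label{mult}
At every point $y$ of $Y_{\overline\F_p}$ we have $\ord_y\bar h\leq C_1\sqrt p$, where $C_1$ is independent of $p$ and $y$.
\end{prop}

\begin{proof}
We first check that $\theta\bar h\neq0$. Otherwise $\bar h$ is supported on exponents divisible by $p$, and \eqref{defh} gives $\bar h=(\theta\bar f)^p$ as $q$-series. Then $A^2\bar h=(\theta\bar f)^p$ as forms of weight $2p$, so $\theta\bar f$ vanishes at every supersingular point. But $\theta\bar f$ is a nonzero form of weight $2$ with poles of bounded order, so it has boundedly many zeros. This is impossible for large $p$.

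Let $r=\lfloor\sqrt p\rfloor$. By Lemmas \ref{hankel} and \ref{nonzero}, $H_r(h)$ reduces to a nonzero form $\bar H$ of weight $2r^2$. We count its poles. By \eqref{defh}, the series $\theta^m\bar h$ has no negative powers of $q$ when $m\geq1$. Only one entry of the Hankel matrix is undifferentiated. Hence the expansion of $\bar H$ at $i\infty$ lies in $q^{-np}\F_p[[q]]$.

The form $H_r(h)$ is $\G$-invariant. So at any cusp of $Y$ that is $\G$-equivalent to $i\infty$, its expansion arises, up to a $p$-adic unit, by substituting for $q$ a root of unity times a fixed power of the local parameter. At the other cusps $H_r(h)$ is holomorphic by Lemma \ref{hankel}. Thus $\bar H$ has $O(p)$ poles, and consequently $O(r^2+p)$ zeros, counted with multiplicity.

On the other hand, the second part of Lemma \ref{hankel} gives $\ord_y\bar H\geq r(\ord_y\bar h-2r)$. It follows that $\ord_y\bar h=O(r+p/r)=O(\sqrt p)$ whenever this order is positive.
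\end{proof}

\section{Location of the zeros of $f|T(p)$}

We begin at the prime $p$ and fix an embedding $\overline\Q\subset\overline\Q_p$. For large $p$, the curve $X$ has a smooth proper model over $\Z_p$ on which $q$ is a local parameter along the section $i\infty$. The elements of $R$ are regular away from that section, and $Y\to X$ reduces to a separable map. The points $\beta\in Z(f)$ are unramified at $p$. Their reductions are distinct and are the zeros of $\bar f$, with the same multiplicities $m_\beta$.

\begin{prop}\label{local}
For each $\beta\in Z(f)$, the residue disc of $\beta$ contains a set $\Omega_\beta$ of $pm_\beta-O(\sqrt p)$ simple zeros of $f_p$ that form one orbit of the inertia group at $p$. The decomposition group permutes the sets $\Omega_\beta$ as it permutes $Z(f)$. Only $O(\sqrt p)$ zeros of $f_p$ lie outside these sets.
\end{prop}

\begin{proof}
Choose a local parameter $t$ along $\beta$ over the integers of an unramified extension of $\Q_p$. Write $f_p=\sum a_it^i$, and normalize the valuation by $v(p)=1$. By \eqref{frob}, $v(a_i)\geq1$ for $i<pm_\beta$ and $v(a_{pm_\beta})=0$.

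The differential $df_p/p=f^{p-1}df+du_p$ is integral, and its pullback to $Y$ is $h\,dq/q$. By Proposition \ref{mult}, its reduction vanishes at $\bar\beta$ to order at most $C_1\sqrt p$. Hence $v(a_i)=1$ for some $i$ with $1\leq i\leq C_1\sqrt p+1$. Let $e\geq0$ be the least index with $v(a_e)=1$. Then $e=O(\sqrt p)$, and $v(a_i)\geq2$ for $i<e$. Since $e<pm_\beta/2$, the segment from $(e,1)$ to $(pm_\beta,0)$ is a side of the Newton polygon. It accounts for $pm_\beta-e$ zeros, at each of which $v(t)=1/(pm_\beta-e)$. The corresponding factor of the Weierstrass polynomial is therefore irreducible over the maximal unramified extension of $\Q_p$. Let $\Omega_\beta$ be its set of zeros.

The disc contains $pm_\beta$ zeros in all, so $\Omega_\beta$ is the only inertia orbit in it with more than $pm_\beta/2$ of them. This gives the second assertion. The third holds because $f_p$ has $np=\sum pm_\beta$ zeros on $X$.
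\end{proof}

We turn to the complex curve. Let $\G_\infty$ be the group of integer translations, and put
$$\hgt(\t)=\max_{\g\in\G}\im\g\t,\qquad \mathcal D=\{\t\in\H:\im\g\t<\im\t\text{ for all }\g\in\G\setminus\G_\infty\}.$$
The set $(\G_\infty\backslash\mathcal D)\cup\{i\infty\}$ maps homeomorphically onto a connected open subset $D$ of $X(\C)$. Its complement $K$ is compact. It is covered by the cusps and the images of countably many circular arcs, so it has empty interior.

Let $V_p=\sm p&0\\0&1\esm$. As $T(p)$ commutes with the Atkin--Lehner involutions \cite{AL}, the double coset $\G V_p\G$ is the disjoint union of the $p+1$ cosets $\G\xi$ that occur in \eqref{Tp}. It is stable under taking adjugates. Hence each of its elements has the form $\sm1&0\\0&p\esm\g$ or $\sm1&b\\0&1\esm V_p\g$ with $\g\in\G$ and $b\in\Z$. It follows that
\begin{equation}\label{heights}
\hgt(\xi\t)\leq\max\Bigl\{\frac{\hgt(\t)}p,\ \max_{\G V_p\g=\G\xi}p\,\im\g\t\Bigr\}.
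\end{equation}
Note that the coset $\G V_p\g$ depends only on $\G_\infty\g$. Also, since $f$ is bounded outside any neighborhood of $i\infty$,
\begin{equation}\label{growth}
f(\t)=O\bigl(e^{2\pi n\hgt(\t)}\bigr)\qquad(\t\in\H).
\end{equation}

\begin{prop}\label{arch}
A compact subset of $D$ contains no zero of $f_p$ once $p$ is large enough.
\end{prop}

\begin{proof}
There is a $\delta>0$ such that every $\t=x+iy\in\mathcal D$ above the compact set satisfies $y\geq2\delta$, and $\im\g\t\leq y-\delta$ for all $\g\notin\G_\infty$. By \eqref{heights}, $\hgt(\xi\t)\leq p(y-\delta)$ whenever $\G\xi\neq\G V_p$. Hence \eqref{growth} gives
$$f_p(\t)=f(p\t)+O\bigl(p\,e^{2\pi np(y-\delta)}\bigr).$$
For large $p$ we have $|f(p\t)|\geq\frac12e^{2\pi npy}$, which exceeds the error term.
\end{proof}

\section{Proof of the theorem on Galois orbits}

We first control the denominators of values at zeros of $f_p$.

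\begin{lem}\label{integral}
Let $u\in R$ have a pole of order at most $m$, and let $\alpha$ be a zero of $f_p$. Then $a^mu(\alpha)$ is an algebraic integer.
\end{lem}

\begin{proof}
Put $d=np$ and $q=aw$. Then
$$\Phi:=a^{d-1}f_p\in w^{-d}(1+w\Z[[w]])\qquad\text{and}\qquad a^mu\in\Z((w)).$$
Consider the characteristic polynomial of $a^mu$ for the extension $\Q(X)/\Q(\Phi)$, which has degree $d$. Its coefficients lie in $\Q[\Phi]$, because $u$ has no pole other than $i\infty$. The point $i\infty$ is the only one above $\Phi=\infty$, so we may also compute this polynomial in $\Q((w))/\Q((1/\Phi))$. Since $\Z((w))$ is free of rank $d$ over $\Z((1/\Phi))$, the coefficients lie in $\Q[\Phi]\cap\Z((1/\Phi))=\Z[\Phi]$. Evaluating at $\alpha$ proves the lemma.
\end{proof}

\begin{prop}\label{nosmall}
There is a constant $c>0$ such that, for large $p$, every Galois orbit of zeros of $f_p$ outside $Z(f)$ has at least $cp$ points.
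\end{prop}

\begin{proof}
Otherwise there is a sequence of primes $p$ with orbits $\mathcal O_p$ disjoint from $Z(f)$ and $|\mathcal O_p|=o(p)$. By Proposition \ref{arch}, all the $\mathcal O_p$ lie in one compact subset of $X(\C)\setminus\{i\infty\}$. Passing to a subsequence, we may assume that the uniform probability measures on the $\mathcal O_p$ converge weakly to a probability measure $\nu$. By the same proposition, $\nu$ is supported on $K$.

Fix $u\in R$ and consider the rational number
$$s_p(u)=\sum_{\alpha\in\mathcal O_p}f(\alpha)u(\alpha).$$
By Lemma \ref{integral}, its denominator divides a power of $a$ that is independent of $p$. By \eqref{frob} we have $f(\alpha)^p=-pu_p(\alpha)$. As $u_p(\alpha)$ and $u(\alpha)$ are $p$-integral, every term of the sum has positive valuation. So $p$ divides the numerator of $s_p(u)$. But $|s_p(u)|=O_u(|\mathcal O_p|)=o(p)$. Thus $s_p(u)=0$ for large $p$, and
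\begin{equation}\label{moments}
\int_Kfu\,d\nu=0\qquad(u\in R).
\end{equation}

Since congruence modular forms with rational coefficients have bounded denominators, $R$ spans the coordinate ring $M_0^{!,\infty}(\G)$ of the affine curve $X\setminus\{i\infty\}$. This ring is dense in the holomorphic functions on that curve. We now use Bishop's extension of Mergelyan's theorem \cite{Bis}. It states that if a compact subset of an open Riemann surface has no relatively compact complementary component, then every function continuous on the set and holomorphic in its interior is a uniform limit of global holomorphic functions. Our set $K$ has empty interior, and its complement $D\setminus\{i\infty\}$ is connected and not relatively compact. Hence \eqref{moments} holds for every continuous function $u$ on $K$. Taking $u$ to be the complex conjugate of $f$, we see that $f$ vanishes on the support of $\nu$.

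For every $\varepsilon>0$ we therefore have
$$\limsup_p\frac1{|\mathcal O_p|}\sum_{\alpha\in\mathcal O_p}\log|f(\alpha)|\leq\int_K\log\max(|f|,\varepsilon)\,d\nu=\log\varepsilon .$$
However, $\prod_{\alpha\in\mathcal O_p}a^nf(\alpha)$ is a nonzero integer by Lemma \ref{integral}. So each average on the left is at least $-n\log|a|$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal O$ be a Galois orbit of zeros of $f_p$ outside $Z(f)$. It has at least $cp$ points by Proposition \ref{nosmall}. By Proposition \ref{local} it must then meet some $\Omega_\beta$, and so it contains $\Omega_\beta$. Hence $|\mathcal O|\geq p-C\sqrt p$, and all points of $\mathcal O$ are simple zeros. Moreover, $\mathcal O$ contains $\Omega_{\beta'}$ for each $\beta'$ in the Frobenius cycle of $\beta$. Distinct orbits are disjoint, so there are at most $r_f(p)$ of them.
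\end{proof}

Corollary \ref{single} is the case in which $Z(f)$ is one point.

\section{Faber polynomials of composite index}

From now on $\G=\mathrm{PSL}_2(\Z)$. To pass from Theorem \ref{main} to Theorem \ref{comp}, we must rule out common roots of $F_k$ and $F_{kp}$. We use the following consequence of a theorem of Masser \cite[Theorem I]{Mas}. Suppose that $j(\t)$ is algebraic and $\t$ is not quadratic. Then there is a $c(\t)>0$ such that
\begin{equation}\label{masser}
|\t-\t'|>c(\t)\exp\bigl(-(\log B)^4\bigr)
\end{equation}
for all $B\geq3$ and all quadratic numbers $\t'$ of height at most $B$.

\begin{lem}\label{coprime}
For fixed $k$ and large $p$, the polynomials $F_k$ and $F_{kp}$ have no common root.
\end{lem}

\begin{proof}
By \cite{AKN}, each root of $F_k$ has the form $J(\t)$ with $\t=x+iy$, $|\t|=1$ and $0<x<\frac12$. All conjugates of $j(\t)$ lie in $(0,1728)$. Every singular modulus has a conjugate outside this interval, namely the one attached to the principal form. Hence $\t$ is not quadratic.

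There is a $\delta$ with $0<\delta\leq y/2$ such that $\im\g\t\leq y-\delta$ unless $\g$ lies in $\G_\infty$ or in $\G_\infty\sm0&-1\\1&0\esm$. Since $-1/\t=-x+iy$, applying \eqref{heights} and \eqref{growth} to $f=J_k$ gives
\begin{align*}
J_{kp}(\t)&=J_k(p\t)+J_k(-p/\t)+O\bigl(p\,e^{2\pi kp(y-\delta)}\bigr)\\
&=e^{2\pi kpy}\left(2\cos(2\pi kpx)+O\bigl(p\,e^{-2\pi kp\delta}\bigr)\right).
\end{align*}
If $J_{kp}(\t)=0$, then $x=b/(4kp)+O(e^{-2\pi kp\delta})$ for some integer $b$. So $\t$ is within $O(e^{-2\pi kp\delta})$ of a root of $2kp\,z^2-bz+2kp$. This root has height at most $2kp$, which contradicts \eqref{masser} for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
The function $J$ identifies $X$ with $\mathbb P^1$ over $\Q$. For $f=J_k$ and large $p$, the number $r_f(p)$ is the number of irreducible factors of $F_k$ modulo $p$. By Lemma \ref{coprime}, every zero of $J_{kp}=f|T(p)$ lies outside $Z(f)$. The assertion now follows from Theorem \ref{main}.
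\end{proof}

\begin{proof}[Proof of Corollary \ref{compcor}]
Parts (1) and (2) follow from $F_1=x$ and $F_2=x^2-393768=x^2-6^2\cdot10938$. For (3), the Galois group of $F_\ell$ is transitive of prime degree by (1), so it contains an $\ell$-cycle. By Chebotarev's theorem, $F_\ell$ is irreducible modulo $p$ for a set of primes $p$ of positive density.
\end{proof}

\section{Galois groups of Faber polynomials}

In this section a bar denotes reduction modulo $2$. We will show that $F_p$ usually has a small factor over $\Q_2$, while $\bar F_p$ has roots of large degree. These two properties are incompatible with a solvable Galois group.

\begin{lem}\label{roots2}
Let $\Sigma\subset\overline\F_2$ be finite. For all sufficiently large odd $m$, the polynomial $\bar F_m$ has a root outside $\Sigma$.
\end{lem}

\begin{proof}
For $\beta\in\Sigma$ let $u_\beta=q(\bar J-\beta)$. This is an element of the multiplicative $\Z_2$-module $1+q\overline\F_2[[q]]$. If $\bar F_m=\prod_{\beta\in\Sigma}(x-\beta)^{e_\beta}$, then $\sum e_\beta=m$ and
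$$\prod u_\beta^{e_\beta}=q^m\bar J_m=1+O(q^{m+1}).$$
Suppose this happens for infinitely many odd $m$. By compactness there are $a_\beta\in\Z_2$ with $\sum a_\beta\in\Z_2^\times$ and $\prod u_\beta^{a_\beta}=1$. Then also $\prod w_\beta^{a_\beta}=1$, where
$$w_\beta=\frac{u_\beta(q^3)}{u_\beta(q)^3}=\frac{\bar J(q^3)-\beta}{(\bar J(q)-\beta)^3}$$
lies in the function field $E$ of $X_0(3)$ over $\overline\F_2$.

Choose integers $a_\beta'\equiv a_\beta\pmod{16}$. The product $w=\prod w_\beta^{a'_\beta}\in E$ is a $16$-th power in $\overline\F_2((q))$. This field is a completion of $E$ and hence separable over it, so $w$ is a $16$-th power in $E$. At the cusp $0$, the functions $\bar J(q^3)$ and $\bar J(q)$ have poles of orders $1$ and $3$. Thus $w$ has order $8\sum a'_\beta$ there. This is not divisible by $16$, a contradiction.
\end{proof}

Let $e(p)$ be the multiplicity of the root $0$ of $\bar F_p$. We have
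$$\bar J^{-1}=\bar\Delta=\sum_{b>0\text{ odd}}q^{b^2}\in q\,\F_2[[q^8]].$$
It follows that only exponents congruent to $p$ modulo $8$ occur in $\bar F_p$. The generating function of the Faber polynomials is
$$\sum_{m\geq1}F_m(x)\frac{q^m}m=-\log\bigl(q(J-x)\bigr)=-\log(qJ)+\sum_{r\geq1}\frac{x^rJ^{-r}}r .$$
Hence for an odd prime $p$,
\begin{equation}\label{ep}
e(p)=\min\{r\text{ odd}:\text{the coefficient of }q^p\text{ in }\Delta^r\text{ is odd}\}.
\end{equation}

\begin{lem}\label{cluster}
For every odd prime $p$ we have $e(p)\geq3$. If $p\equiv\pm3\pmod8$, then $e(p)\leq5$. The upper density of the set of primes with $e(p)>B$ tends to $0$ as $B\to\infty$.
\end{lem}

\begin{proof}
The first assertion holds because $p$ is not a square. For the second, note that $\bar\Delta^3=\bar\Delta(q)\bar\Delta(q^2)$ and $\bar\Delta^5=\bar\Delta(q)\bar\Delta(q^4)$. A prime $p\equiv3\pmod8$ has exactly one representation as $b^2+2c^2$ with $b,c$ positive and odd, and a prime $p\equiv5\pmod8$ has exactly one such representation as $b^2+4c^2$.

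For the third assertion, let $\mathbb T$ be the completed Hecke algebra of the span of the odd powers of $\bar\Delta$. Nicolas and Serre \cite{NS} proved that $\mathbb T$ is the power series ring $\F_2[[T_3,T_5]]$. Let $G$ be the Galois group of the maximal pro-$2$ extension of $\Q$ unramified outside $2$ and $\infty$. Bella\"iche \cite{Bel} constructed a continuous representation $\rho:G\to\mathrm{SL}_2(\mathbb T)$ with $\tr\rho(\mathrm{Frob}_p)=T_p$ for all odd primes $p$.

Let $M_B$ be the Hecke-stable span of the $\bar\Delta^r$ with $r\leq B$ odd, and let $I_B\subset\mathbb T$ be its annihilator. The ideals $I_B$ are open and decrease to $0$. Suppose $e(p)>B$. For $g\in M_B$ and odd $m$, the $m$-th coefficient of $T_pg$ is the $p$-th coefficient of $T_mg$, which is zero by \eqref{ep}. Thus $T_p\in I_B$. By Chebotarev's theorem, it now suffices to show that the elements of trace zero in $\mathcal G=\rho(G)$ have Haar measure zero.

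Suppose they do not. Over the fraction field of $\mathbb T$, choose a linear space $V$ of trace zero matrices, of least dimension such that $\mathcal G\cap V$ has positive measure. By minimality, distinct translates $gV$ with $g\in\mathcal G$ intersect in null subsets of $\mathcal G$. So there are finitely many translates, and the stabilizer $\mathcal H$ of $V$ has finite index. Take $g_0\in\mathcal G\cap V$. Each element of $\mathcal Hg_0$ has trace $0$ and determinant $1$, and hence has square $1$. Therefore conjugation by $g_0$ inverts every element of $\mathcal H$, and $\mathcal H$ is abelian.

Put $g_\ell=\rho(\mathrm{Frob}_\ell)$ for $\ell=3,5$. The trace of $g_\ell$ is transcendental over $\F_2$. So every positive power of $g_\ell$ has distinct eigenvalues, and $g_\ell$ is a polynomial in that power. Suitable powers of $g_3$ and $g_5$ lie in $\mathcal H$, so $g_3$ and $g_5$ commute. They generate $\mathcal G$ topologically, because $3$ and $5$ generate the Frattini quotient $(\Z/8\Z)^\times$ of $G$. Hence $\mathcal G$ is abelian. The image of complex conjugation commutes with $g_3$ and has square $1$, so it is trivial. Thus $\rho$ factors through $\Z_2^\times/\{\pm1\}$, which is topologically generated by $3$. Then $T_5$ is a limit of polynomials in $T_3$, contrary to the theorem of Nicolas and Serre.
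\end{proof}

\begin{proof}[Proof of Theorem \ref{gal}]
Fix $B\geq5$, and let $p$ be a prime, large in terms of $B$, with $e(p)\leq B$. By Corollary \ref{compcor}, the Galois group of $F_p$ is transitive of degree $p$.

Suppose it is solvable. Then it lies in the affine group of $\F_p$, so no element other than the identity fixes two roots. By Hensel's lemma, $F_p$ has a factor of degree $e(p)$ over $\Z_2$. Since $e(p)\geq3$, a decomposition group at $2$ acts faithfully on the roots of this factor, and so it has order at most $B!$. Hence every root of $\bar F_p$ has degree at most $B!$ over $\F_2$. This contradicts Lemma \ref{roots2}.

By Burnside's theorem and \cite[Theorem 1]{Gur}, a nonsolvable transitive group of prime degree $p>23$ contains $A_p$, unless $p=(Q^d-1)/(Q-1)$ for a prime power $Q$ and some $d\geq2$. There are $O(\sqrt x)$ primes of this form up to $x$. Taking $B=5$ gives the second assertion of the theorem. Letting $B\to\infty$ and applying Lemma \ref{cluster} gives the first.
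\end{proof}

\end{document}
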